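# A short proof of Hajós' conjecture for graphs of pathwidth at most six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs, Gellert and Heinrich proved that every Eulerian graph with $n$ vertices and pathwidth at most $6$ decomposes into at most $\lfloor (n-1)/2\rfloor$ cycles. Their proof uses a long recolouring analysis, a reduction theorem of Fan and Xu, and a computer verification for graphs with at most twelve vertices. We give a short, self-contained proof based on two elementary rerouting lemmas.

## 1. Introduction

Graphs are finite and simple. A graph is *even* if all its degrees are even; it need not be connected. For an even graph $G$, let $\operatorname{cd}(G)$ be the least number of cycles whose edge sets partition $E(G)$. Hajós' conjecture (see [8]) asserts that $\operatorname{cd}(G)\le\lfloor (n-1)/2\rfloor$ when $G$ has $n$ vertices.

The conjecture is known for graphs of maximum degree at most $4$ (Granville and Moisiadis [4]), for planar graphs (Seyffarth [9]), and for projective-planar and $K_6^-$-minor-free graphs (Fan and Xu [2]). Heinrich, Natale and Streicher [5] checked it by computer for $n\le 12$. Botler, Sambinelli, Coelho and Lee [1] gave a direct proof for treewidth at most $3$. For general graphs, Kim [6] recently proved $\operatorname{cd}(G)=O(n)$, which does not give the exact bound. We reprove the following result.

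**Theorem** (Fuchs, Gellert and Heinrich [3]). *Every even graph $G$ with $n\ge1$ vertices and pathwidth at most $6$ satisfies $\operatorname{cd}(G)\le (n-1)/2$.*

**What is new.** The only previous proof we know is that of [3]. It treats three configurations of two degree-$6$ vertices, using recolouring lemmas with thirteen parts in the arXiv version, most of which have several subcases. It also invokes the reduction theorem of [2] and the computation of [5].

Our proof uses none of these results, and needs only textbook facts about $2$-connected graphs and intervals. Lemma 1 gives an operation that neither increases pathwidth nor decreases $\operatorname{cd}$. It excludes one of the three configurations immediately, and it lets us check most reductions without looking at a cycle decomposition. Lemma 2 treats the sparse cases of the other two configurations together.

**Credit.** From [3] we take the plan of removing two vertices at an end of a path decomposition at the cost of one cycle. The added triangle and the final rerouting in Lemma 5 also come from there. The proof of Lemma 1 is Lovász's path-exchange argument [8], applied to cycles. The exchange in Lemma 3 is from [4]. Lemma 4 is modelled on the theorem of [2] that a minimum counterexample to the full conjecture has at most one vertex of degree less than $6$.

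## 2. Conventions

We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$.

A *path decomposition* is a sequence of vertex sets, called *bags*, such that each vertex lies in a nonempty interval of bags and each edge lies in some bag. Here **all bags have size at most $7$**, so a graph has a path decomposition exactly when its pathwidth is at most $6$. Since pairwise intersecting intervals have a common point, every clique lies in a bag.

A *layout* is an ordering $v_1,\dots,v_n$ of the vertices such that $|N(X_i)|\le6$ for all $i$, where $X_i=\{v_1,\dots,v_i\}$. Layouts and path decompositions correspond in a standard way [7]:

* **(P1)** A layout gives a path decomposition with bags $\{v_i\}\cup N(X_i)$, for $i=1,\dots,n$. Its first bag is $N[v_1]$.
* **(P2)** Given a path decomposition, order the vertices by the last bag containing them, breaking ties arbitrarily. This is a layout, because the last bag containing $v_i$ contains $N(X_i)$.

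We use three standard properties of a $2$-connected graph. Any two edges lie on a common cycle. Any two vertex sets of size at least two are joined by two disjoint paths. Every proper subgraph $F$ with at least two vertices has an *ear*, that is, a nontrivial path that shares no edge with $F$ and meets $F$ exactly in its ends.

## 3. Two rerouting lemmas

Let $w,x$ be nonadjacent neighbours of a vertex $u$, and suppose that **every other neighbour of $u$ is adjacent to $w$**. To *split* $wux$ is to replace the edges $wu,ux$ by the edge $wx$. We use the word only under this condition, and always write $w$ first.

**Lemma 1.** *Let $H$ be obtained by a split from an even graph $G$ of pathwidth at most $6$. Then $H$ is even, has pathwidth at most $6$, and satisfies $\operatorname{cd}(G)\le\operatorname{cd}(H)$.*

*Proof.* Let the split be $wux$. Clearly $H$ is even. In each bag of a path decomposition of $G$ that contains $u$ but not $w$, replace $u$ by $w$. The intervals of $w$ and $u$ become the union and the intersection of their old intervals. Some bag now contains $wx$. Each remaining edge $uz$ is still covered, because the triangle $uwz$ lay in a bag. So $H$ has pathwidth at most $6$.

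Take a cycle decomposition of $H$ and put $x_0=x$. As long as the cycle containing $wx_i$ passes through $u$, let
$$P_i=w\,x_i\cdots x_{i+1}\,u$$
be its $w$–$u$ arc starting with $wx_i$. This defines $x_{i+1}$, which is a neighbour of $u$ in $H$ and hence a neighbour of $w$. The $x_i$ are distinct: $x_0$ is not adjacent to $u$ in $H$, and the edge $x_{i+1}u$ determines $P_i$ and hence $x_i$. So we reach a vertex $x_k$ such that the cycle containing $wx_k$ avoids $u$.

Replace each $P_i$ by $w\,x_{i+1}\cdots x_i\,u$, traversing its interior backwards, and replace the edge $wx_k$ in the last cycle by $wux_k$. Every cycle remains a cycle. In total we have removed $wx$ and added $wu$ and $ux$, so the new cycles decompose $G$. ∎

**Lemma 2.** *The union of four edge-disjoint $u$–$v$ paths, three of which have length at most $2$, decomposes into two cycles.*

*Proof.* Let $P$ be the fourth path. If a short path is internally disjoint from $P$, then these two form one cycle and the other two form another. Otherwise the short paths are $uav,ubv,ucv$, where $P$ visits $u,a,b,c,v$ in this order. Writing dots for subpaths of $P$, take the cycles
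$$u\cdots a\,v\cdots b\,u\qquad\text{and}\qquad u\,a\cdots b\,v\,c\,u.\qquad ∎$$

## 4. Small vertices in a minimal counterexample

From now on, $G$ is a counterexample to the Theorem with the least number $n$ of vertices and, subject to this, the fewest edges. Clearly $n\ge3$.

**(G1)** *$G$ is $2$-connected.*

Otherwise $G$ is the union of two graphs with $n_1,n_2<n$ vertices that share at most one vertex. Both are even by the handshake lemma. Hence $\operatorname{cd}(G)\le(n_1-1)/2+(n_2-1)/2\le(n-1)/2$.

**(G2)** *If $uw$ is an edge, then $|N(u)\setminus N[w]|\ne1$.*

Otherwise a split is possible, and Lemma 1 gives a counterexample with fewer edges.

**(G3)** *No even graph $H$ with $n-2$ vertices and pathwidth at most $6$ satisfies $\operatorname{cd}(G)\le\operatorname{cd}(H)+1$. In particular, we cannot isolate two vertices of $G$ by deleting the edges of one cycle and then making splits.*

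The first assertion follows from minimality, and the second from Lemma 1.

Call a vertex *small* if it has degree $2$ or $4$. A small vertex is *full* if its neighbourhood induces $K_4$, and *plain* otherwise.

**Lemma 3.** *If $u$ is a plain vertex of degree $4$, then $G[N(u)]$ has maximum degree at most $1$.*

*Proof.* By (G2), no vertex of $G[N(u)]$ has degree $2$. So if the lemma fails, $G[N(u)]$ is a star with centre $w$ and leaves $a,b,c$. Take a path decomposition, and name the leaves so that the triangles $uwa,uwb,uwc$ lie in bags $B_i,B_j,B_k$ with $i\le j\le k$. Replacing $u$ by $b$ in all bags after $B_j$ gives a path decomposition of the even graph $H=G-ub-uc+bc$.

In a minimum cycle decomposition of $H$, the cycle through $bc$ cannot contain both the path $wua$ and the edge $wa$. Interchanging these two if necessary, we may assume that it avoids $u$. Replacing $bc$ by $buc$ now gives $\operatorname{cd}(G)\le\operatorname{cd}(H)$, contrary to minimality. ∎

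**Lemma 4.** *Any two distinct small vertices $u,v$ are both full, and they have a set $T$ of three common neighbours that separates $u$ from $v$.*

*Proof.* Call a vertex *loose* in a graph if it has degree at most $2$ and lies in no triangle. In an even graph, a loose vertex can be isolated by at most one split.

Divide the edges at $u$ into two equal halves, and do the same at $v$. At a plain vertex of degree $4$, Lemma 3 lets us choose the halves so that edges in different halves lead to nonadjacent neighbours. A cycle is *crossing* if it uses one edge from each half, both at $u$ and at $v$. Deleting its edges makes each plain vertex among $u,v$ loose.

A crossing cycle exists. Indeed, replace each of $u,v$ by two adjacent vertices, one for each half. This preserves $2$-connectivity, so some cycle contains both new edges. Now contract these two edges.

*Case 1: both vertices are plain.* Delete the edges of a crossing cycle $C$, and isolate $u$ by at most one split. By (G3), $v$ is no longer loose, so it lies in a triangle containing the edge created by the split. Thus $G-E(C)$ has a $4$-cycle through $u$ and $v$. This cycle is also crossing, so the same argument gives a second such $4$-cycle, edge-disjoint from the first.

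At least one of these two cycles does not use an edge $uv$. Hence $u,v$ have two common neighbours, and so they are nonadjacent by Lemma 3. The two cycles therefore form a $K_{2,4}$, with $N(u)=N(v)=\{a,b,c,d\}$.

Since $K_{2,4}$ is not a counterexample, this subgraph has an ear. Take a shortest ear $a\cdots b$. Neither $ad$ nor $bd$ is an edge, since otherwise $ab$ would be an edge too, contrary to Lemma 3. Delete the edges of the cycle $u\,a\cdots b\,v\,c\,u$, and split $bud$ and $avd$. This contradicts (G3).

By symmetry, we may now assume that $u$ is full. Put $K=N(u)$.

*Case 2: $v$ is plain, or $|K\cap N(v)|\le2$.* Then $v\notin K$, since a small vertex in $K$ is full and shares three neighbours with $u$. We find a path $P$ in $G-u$ through $v$ that meets $K$ exactly in its two ends $a,d$, such that $v$ is loose in $G-E(P)$.

* If $v$ is plain, follow a crossing cycle from $v$ in both directions until it first reaches $K$.
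* If $v$ is full, take two disjoint paths $a\cdots a'$ and $d\cdots d'$ from $K$ to $N(v)=\{a',b',c',d'\}$, each meeting each of these sets only once. As $|K\cap N(v)|\le2$, we may choose every vertex of $K\cap N(v)$ to be one of these paths. Put $P=a\cdots a'\,b'\,c'\,v\,d'\cdots d$.

Write $K=\{a,b,c,d\}$. Delete the edges of the cycle formed by $P$ and $a\,b\,c\,u\,d$, and split $aub$. This isolates $u$ and restores the edge $ab$. The result is a subgraph of $G-E(P)$, so $v$ is loose in it. This contradicts (G3).

It follows that $u,v$ are both full and have three common neighbours $T=\{a,b,c\}$. If $G-T$ contained a $u$–$v$ path, we could close it with $u\,a\,b\,c\,v$, delete the edges of this cycle, and split $buc$ and $avb$. This would contradict (G3). ∎

## 5. The beginning of a layout

**Lemma 5.** *In every layout of $G$, at least one of $v_1,v_2$ is small.*

*Proof.* Suppose not. Put $u=v_1$, $v=v_2$ and $S=N(\{u,v\})$. Since $|S|\le6$ and degrees are even, $u$ and $v$ have degree $6$. If they are adjacent, then $v$ has five neighbours in $S$, so $|N(u)\setminus N[v]|\le1$, and (G2) gives $N[u]=N[v]$. Thus both vertices are adjacent to all of $S$, and

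$$|S|=6\text{ and }uv\notin E(G),\qquad\text{or}\qquad |S|=5\text{ and }uv\in E(G).$$

In either case, the edges at $u$ and $v$ form six *short* $u$–$v$ paths, each of length at most $2$.

**Case 1: $S$ contains an independent set $\{a,b,c\}$.** Let $H$ be $G-u-v$ with the triangle $abc$ added. It is even, and it has pathwidth at most $6$ because $S$ lies in a bag by (P1). Take a minimum cycle decomposition $\mathcal D$ of $H$.

*The triangle $abc$ belongs to $\mathcal D$.* Otherwise some $C\in\mathcal D$ contains exactly one of its edges, say $ab$. Replace $bc$ by $bvc$ and $ca$ by $cua$ in their cycles. Extend $C-ab$ by $ub$ and $av$ to a $u$–$v$ path. By Lemma 2, this path and the three unused short paths decompose into two cycles. So $\operatorname{cd}(G)\le|\mathcal D|+1$, contrary to (G3).

*No other cycle $C\in\mathcal D$ contains two vertices of $S$.* Otherwise, choose $x,y\in S$ that divide $C$ into arcs $P_1,P_2$, where $P_1$ has no inner vertex in $S$. The paths $uxP_1yv$ and $uyP_2xv$ leave four short paths unused. One of these closes the first path into a cycle. The other three and the second path give two cycles by Lemma 2. These three cycles replace $C$ and the triangle, again contrary to (G3).

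In particular, $S$ is independent in $G$. Put $W=N[X_4]\setminus(S\cup\{u,v\})$, so that $|W|\le10-7=3$. Let $z\in\{v_3,v_4\}$.

* If $z\in S$, then its neighbours lie in $W\cup\{u,v\}$, so its degree is at most $5$.
* If $z\in W$, then every cycle of $\mathcal D$ through $z$ uses one of the at most two edges from $z$ to $W$, so its degree is at most $4$.

Thus $v_3$ and $v_4$ are small. A clique in $N[X_4]$ contains at most one vertex of $S$ and cannot meet both $W$ and $\{u,v\}$, so it has at most four vertices. Hence $v_3$ and $v_4$ are plain, contrary to Lemma 4.

**Case 2: every three vertices of $S$ span an edge.** If $|S|=5$, then $G[S]$ contains a triangle or is a $5$-cycle. If $|S|=6$, then $G[S]$ has a vertex of degree at least $3$, or its components are paths and cycles, in which case it must consist of two triangles. So one of the following holds.

1. $S=\{w,a,b,c,x,y\}$, and $w$ is adjacent to $a,b,c$.
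2. $S=\{w,a,b,x,y\}$, and $wab$ is a triangle.
3. $G[S]$ is a $5$-cycle $abcde$.
4. $G[S]$ consists of two disjoint triangles.

Suppose that $p,q,r\in S$ are distinct and that $q$ is adjacent to both or neither of $p,r$. Write $[pqr]$ for the path $pqr$ in the first case, and for the edge $pr$ in the second. Once the edges of $[pqr]$ are deleted, neither $pq$ nor $qr$ is an edge.

In (1) and (2), $[ywx]$ is defined, by (G2) applied to $uw$. In (1), name $a,b,c$ so that $b$ has even degree in $G[\{a,b,c\}]$; then $[abc]$ is defined too. Delete the edges of the cycle in the table and make the four splits in order.

| | Cycle | $N(u)$ after deletion | $N(v)$ after deletion | Splits |
|---|---|---|---|---|
| (1) | $u\,[ywx]\,v\,[abc]\,u$ | $w,x,a,b$ | $w,y,b,c$ | $wux,\ aub,\ wvy,\ bvc$ |
| (2) | $u\,[ywx]\,v\,a\,b\,u$ | $w,x,v,a$ | $w,y,u,b$ | $wux,\ vua,\ wvy,\ avb$ |
| (3) | $u\,c\,b\,v\,e\,u$ | $v,b,a,d$ | $a,c,u,d$ | $vub,\ aud,\ avc,\ bvd$ |

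In each row $u$ and $v$ become isolated, contrary to (G3).

In (4), take a minimum cycle decomposition of the even graph $G-u-v$, and colour each edge by its cycle. We can label the triangles $abc$ and $a'b'c'$ so that $ab,a'b'$ have different colours and $bc,b'c'$ have different colours. Indeed, if one triangle is monochromatic, then it is a whole cycle and any labelling works. Otherwise choose both paths $abc$ and $a'b'c'$ with two colours, and reverse one of them if necessary.

Reroute $ab$ and $a'b'$ through $u$, and reroute $bc$ and $b'c'$ through $v$. All cycles remain cycles, and the uncovered edges form the cycle $v\,a\,b\,c\,u\,c'\,b'\,a'\,v$. This contradicts (G3). ∎

## 6. Proof of the Theorem

The second vertex of a layout of $G$ has degree at most $7$, hence at most $6$. So interchanging the first two vertices gives another layout. By Lemma 5, some layout therefore starts with a small vertex $v$.

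Apply (P1), reverse the order of the bags, and apply (P2). This gives a layout that ends with the vertices of $N[v]$, with $v$ last. By Lemma 5, after interchanging its first two vertices if necessary, it starts with a small vertex $u\ne v$. By Lemma 4,
$$N(u)=T\cup\{x\},\qquad N(v)=T\cup\{y\},\qquad |T|=3,$$
where $u,x$ lie in one component of $G-T$ and $v,y$ lie in another. Let $A$ be the vertex set of the first of these components.

Since $n\ge7$, the interchange did not move the last five vertices, which form $N[v]$. Apply (P1) and merge the last five bags. We obtain a path decomposition $B_1,\dots,B_m$ with $B_1=N[u]$ and $B_m=N[v]$. Every bag contains $T$, and so
$$B_1\setminus A,\ \dots,\ B_m\setminus A,\quad T\cup\{x,y\},\quad B_1\cap(A\cup T),\ \dots,\ B_m\cap(A\cup T)$$
is a path decomposition of $G+xy$. Thus the even graph $H=G-u-v+xy$ has pathwidth at most $6$.

In a minimum cycle decomposition of $H$, let $C$ be the cycle containing $xy$. Extend $C-xy$ by $ux$ and $yv$ to a $u$–$v$ path. By Lemma 2, this path and the three paths $utv$ with $t\in T$ decompose into two cycles. Hence $\operatorname{cd}(G)\le\operatorname{cd}(H)+1$, contrary to (G3). So no counterexample exists. ∎
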